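\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Torus}{\operatorname{Torus}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}

\title{Complexity Classification Of The Integrable\\ Six-Vertex Model On The Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a complexity dichotomy for the six-vertex model in the setting where it is
exactly solved: the square lattice on a torus, with commuting row transfer matrices.
The partition function is computable in polynomial time for the free-fermion and
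five-vertex families, and is \#P-hard for every other Yang--Baxter family. Hardness
holds even for positive rational weights exponentially close to those of square ice.
\end{abstract}

\section{Introduction}

Statistical mechanics and complexity theory each have a notion of a solvable partition
function. In statistical mechanics a model is \emph{exactly solved} when its transfer
matrices commute and are diagonalized by the Bethe ansatz. In complexity theory a problem
is solved when it has a polynomial-time algorithm. The two notions agree on free fermions,
where both lead to Pfaffians. It is a basic question whether they agree any further.

The six-vertex model is the natural place to ask. Its configurations are the Eulerian
orientations of a 4-regular graph, and each vertex contributes one of six weights according
to its local orientation. Lieb~\cite{Lieb} solved the ice model, in which all weights
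are~1, on the square lattice with periodic boundary. Sutherland, Yang and Yang~\cite{SYY}
extended the solution to all six weights. Baxter~\cite{Baxter71,Baxter} explained why it
works. The weights fall into families, cut out by two algebraic conditions, and rows with
weights from one family have commuting transfer matrices $T_1,\dots,T_M$. The Bethe ansatz
diagonalizes them all at once, so that
\begin{equation}\label{eq:intro}
 Z=\tr(T_1T_2\cdots T_M)=\sum_{\text{Bethe states}}\Lambda_1\Lambda_2\cdots\Lambda_M ,
\end{equation}
with explicit eigenvalues $\Lambda_j$. A torus with $L$ columns has $2^L$ states. The free
energy requires only the dominant one, but $Z$ requires all of them. Jacobsen, Jiang and
Zhang~\cite{JJZ} carry out such sums by computational algebraic geometry, without a
polynomial bound on the running time.

On the complexity side, Cai, Fu and Xia~\cite{CFX} classified the six-vertex model on
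general graphs, and Cai, Fu and Shao~\cite{CFS} classified it on planar graphs. There are now
classifications of the planar eight-vertex model~\cite{FCST}, of all complex-valued Boolean
Holant problems~\cite{LMW}, and of Holant problems on every finite domain~\cite{Zhou}, as well
as an approximation scheme for the zero-field disordered phase~\cite{ChenLiu}. The hardness
theorems in this line of work encode a hard problem in the shape of the input graph. The exact
solution does not apply to those graphs. So these theorems leave open whether the Bethe ansatz
gives an efficient algorithm on the instances to which it does apply. We know of no earlier
hardness result for the sum~\eqref{eq:intro}.

In this paper we determine the complexity of~\eqref{eq:intro} for every Yang--Baxter family.
The graph is the full square lattice on a torus. It has no boundary and no defects, the
weights are constant along each row, and all rows come from one fixed family. We show that
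$Z$ is \#P-hard unless the family is of free-fermion or five-vertex type. This includes the
family of Lieb's ice model, even if all weights are positive and within $2^{-LM}$ of~1.
In the exceptional cases the Bethe states can be summed in polynomial time. Generic
five-vertex weights are \#P-hard on planar graphs~\cite{CFS}, so in that case integrability
does give an algorithm.

Our instances offer no room for gadgets. They are translation invariant in one direction, and
in the other direction the order of the rows does not matter. The reduction instead uses the
width of the torus. When a few occupied lines wind around a very wide torus, they move
independently in a common environment, which has one bit for each row. The contribution of this
limit is hidden in an exponentially long sum of exponentials in $L$. We extract it by finite
differences in $L$ modulo small primes, where the exponentials become periodic. This step needs
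the coefficients of the sum to stay finite when the exponentials collide, and that is exactly
what the Yang--Baxter equation provides. We then place the row parameters in two resonant
clusters and make the environment carry an arbitrary quadratic form.

\section{Preliminaries and notations}

Fix a number field $K\subset\mathbb{C}$, with elements written in a fixed basis over $\Q$.
All reductions are polynomial-time Turing reductions. We write $[n]=\{1,\dots,n\}$, and $[t^k]F$
for the coefficient of $t^k$ in $F$.

Consider the square lattice on a torus with $L$ columns and $M$ rows. An edge is
\emph{occupied} if it is oriented up or to the right. In an Eulerian orientation the occupied
edges form lines that move up and to the right. As in~\cite{CFX}, a \emph{signature} is a tuple
$f=(a,x,b,y,c,z)$ consisting of three complementary pairs. It gives a vertex the following weight.
\[
\begin{array}{c|cccccc}
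\text{occupied edges}&\text{none}&\text{all}&\text{bottom, top}&\text{left, right}
 &\text{left, top}&\text{bottom, right}\\ \hline
\text{weight}&a&x&b&y&c&z
\end{array}
\]
If every vertex in row $j$ has signature $f_j$, then $Z(L;f_1,\dots,f_M)$ is the sum, over all
Eulerian orientations, of the product of the vertex weights. Every row and every column has
equally many vertices of the last two types. Hence $c$ and $z$ enter only through $cz$.
A signature has \emph{zero field} if $a=x$ and $b=y$.

The number $k$ of occupied vertical edges between two consecutive rows is the same for all rows.
Let $Z_k$ be the part of $Z$ with a given $k$, so that $Z=\sum_{k=0}^LZ_k$. The \emph{transfer
matrix} $T_f(\tau)$ is indexed by subsets of $[L]$. Its $(X,X')$ entry is the total weight of one
row whose occupied bottom and top edges are $X$ and $X'$, with an extra factor $\tau$ if the edge
from column $L$ to column $1$ is occupied. Thus $Z_k$ is the trace of $\prod_jT_{f_j}(1)$ on the
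$k$-element subsets.

\begin{definition}
Put $N=ax+by-cz$. The \emph{invariants} of $f$ are $I(f)=(ab,\,N,\,xy)$. For a nonzero
$P=(P_0,P_1,P_2)\in K^3$, the \emph{Yang--Baxter family} of $P$ is
\[
 \Y_P=\{f\in K^6 \mid I(f)\text{ is a scalar multiple of }P\}.
\]
The problem $\Torus(P)$ is to compute $Z(L;f_1,\dots,f_M)$, given $L$ in unary and
$f_1,\dots,f_M\in\Y_P$.
\end{definition}

Proportionality of the invariants is the usual condition for transfer matrices to
commute~\cite{Baxter71,BBF}. In physical terms, $\Y_P$ fixes the anisotropy
$\Delta=N/(2\sqrt{axby})$ and the horizontal field. Each row chooses its own spectral parameter
and vertical field. The ice model lies in $\Y_{(1,1,1)}$ and has $\Delta=1/2$.

We use two classical theorems. The first is the Bethe ansatz; see also~\cite{Nolden} and, for
zero field, \cite[Chapter~8]{Baxter}.

\begin{theorem}[\cite{Lieb,SYY}]\label{thm:bethe}
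Let $ab\neq0$, let $0<k<L$, and put $S(u,v)=ab-Nu+xy\,uv$. Suppose $u_1,\dots,u_k$ are distinct
and nonzero, satisfy $a\ne yu_i$ and $S(u_i,u_j)\ne0$, and solve
\[
 u_i^L\prod_{j\ne i}S(u_j,u_i)=(-1)^{k-1}\tau\prod_{j\neq i}S(u_i,u_j),\qquad i\in[k].
\]
For $1\le n_1<\dots<n_k\le L$ define
\[
 \psi(n_1,\dots,n_k)=\sum_{\pi\in S_k}\sgn(\pi)\prod_{i<j}S(u_{\pi(i)},u_{\pi(j)})
 \prod_iu_{\pi(i)}^{n_i}.
\]
Then $T_f(\tau)\psi=\Lambda\psi$, where
\[
 \Lambda=a^{L-k}\prod_i\frac{ab+(ax-N)u_i}{a-yu_i}
 +\tau y^{L-k}\prod_i\frac{N-by-xy\,u_i}{a-yu_i}.
\]
\end{theorem}

The references work with positive weights. We need only solutions close to $0$ for small $\tau$.
These depend analytically on the weights, so for them the statement extends to all complex
weights with $ab\ne0$.

The second theorem is the standard consequence of the Yang--Baxter equation for an inhomogeneous
line of vertices; see also~\cite{Resh}.

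\begin{theorem}[\cite{Baxter71,Baxter}]\label{thm:YB}
Fix $\eta,u_1,\dots,u_M,\kappa\in\mathbb{C}$. Let $t(w)$ be the transfer matrix of a closed line
of $M$ vertices, in which the $j$th vertex has weights
\[
 a=x=\sin(u_j-w+\eta),\qquad b=y=\sin(u_j-w),\qquad c=z=\sin\eta,
\]
and one fixed edge of the line has an extra weight $\kappa$ when occupied. Then
$t(w)t(w')=t(w')t(w)$ for all $w,w'$.
\end{theorem}

Polynomial interpolation and Chinese remaindering have been tools for counting reductions since
Valiant~\cite{Valiant}. We use interpolation in the following form.

\begin{lemma}\label{lem:interp}
Let $\Phi\in K[X_1,\dots,X_m]$ have degree at most $D$, and let $X^0\in K^m$ be given. Suppose we
have an oracle for $\Phi$ on one of the following sets:
\begin{enumerate}
\item the points where an efficiently computable polynomial $B$ is nonzero, where
$\deg B\le D$ and $B(X^0)\neq0$;
\item the points of $X^0+\Q^m$ within a given distance $\rho>0$ of $X^0$.
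\end{enumerate}
Then for any $g\in K[t]^m$ we can compute the polynomial $\Phi(g(t))$, in time polynomial in
$D$, $\deg g$ and the bit length of the data.
\end{lemma}

\begin{proof}
By interpolation in $t$, it suffices to evaluate $\Phi$ at an arbitrary $X\in K^m$. In the first
case, $B$ has at most $D$ zeros on the line through $X^0$ and $X$, and we interpolate along that
line. In the second case, write $K=\Q(\xi)$ and $X-X^0=q(\xi)$, where $q\in\Q[w]^m$ has degree
less than $[K:\Q]$. Interpolate the bivariate polynomial $\Phi(X^0+t\,q(w))$ from a rational grid
on which $t$ is small enough, and substitute $(t,w)=(1,\xi)$.
\end{proof}

\section{Main theorem}

\begin{theorem}\label{thm:main}
Let $P\in K^3$ be nonzero. Then $\Torus(P)$ is \#P-hard except in the following cases:
\begin{itemize}
\item $P_1=0$ (free fermions: every row has $ax+by=cz$);
\item $P_0=0$ or $P_2=0$ (five-vertex models: every row has $ab=0$, or every row has $xy=0$).
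\end{itemize}
In these cases $\Torus(P)$ is computable in polynomial time.
\end{theorem}

Hardness does not depend on complex weights, or on weights far from a given physical model.

\begin{theorem}\label{thm:restricted}
Let $P_0P_1P_2\neq0$.
\begin{enumerate}
\item Let $f\in\Y_P$ have six nonzero weights. Then $\Torus(P)$ remains \#P-hard when every weight
of every row lies in the field generated by the weights of $f$, and is within $2^{-LM}$ of the
corresponding weight of $f$.
\item Let $P=(1,2\Delta,1)$, and allow only rows with zero field. Computing $Z_k$, with $k$ part
of the input, is \#P-hard. Computing $Z$ is \#P-hard if $\Delta=\pm1$, or if
$\Delta=(q+q^{-1})/2$ where $q$ is not a root of unity.
\end{enumerate}
\end{theorem}

Part~1 applies to the ice model. The statement about $Z$ in part~2 covers the isotropic
Heisenberg chain, every real algebraic $\Delta$ with $|\Delta|>1$, and every rational
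$\Delta\notin\{0,\pm1/2\}$.

Two questions are not settled here. First, we do not classify the full sum $Z$ when all rows have
zero field and $q$ is a root of unity with $\Delta\neq0,\pm1$. For those $\Delta$, which include
$1/2$, our proof needs either a small vertical field or a prescribed $k$. Second, we do not
classify the torus with all rows equal. That problem is not \#P-hard unless
$\mathrm{P}^{\#\mathrm{P}}\subseteq\mathrm{P/poly}$, because for given $L$ and $M$ its partition
function is a polynomial in six variables whose coefficients can be supplied as advice. So some
variation between the rows is necessary for a theorem of this kind.

The proof of Theorem~\ref{thm:main} has two cases.
\begin{enumerate}
\item One of the invariants is zero. The Bethe equations are then coupled through a single scalar,
and we sum over their solutions by one contour integral.
\item All three invariants are nonzero. We reduce from counting independent sets, in three stages.
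\begin{enumerate}
\item By varying $L$ modulo primes, we compute the power sums of an explicit rational function of
the environment.
\item By a degeneration of the row parameters, we turn these into the moments of any linear
combination of certain products.
\item We show that these linear combinations include all quadratic forms.
\end{enumerate}
\end{enumerate}
Theorem~\ref{thm:restricted} is proved in Section~\ref{sec:restricted}.

\section{Case 1: One invariant is zero}

The free-fermion case is classical~\cite{FanWu}, and we include it because the same argument covers
it. The decoupling of the five-vertex Bethe equations is also well known~\cite{GwaSpohn,NohKim}.
Contour integrals over their solutions are used for the periodic exclusion process by Baik and
Liu~\cite{BaikLiu}. We turn these ideas into an algorithm for $Z$.

\begin{lemma}\label{lem:easy}
Suppose we are given $\sigma\in K$, and every row satisfies $N=\sigma ab$ and $\sigma xy=0$. Then
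$Z$ is computable in polynomial time.
\end{lemma}

\begin{proof}
In each row replace $(a,b)$ by $(a+t,b+t)$, and adjust $cz$ so that $N=\sigma ab$ still holds. By
interpolation in $t$, we may assume that $ab\ne0$ in every row. We have
$Z_0=\prod_j(a_j^L+y_j^L)$ and $Z_L=\prod_j(b_j^L+x_j^L)$, so fix $0<k<L$. Let $Z_k(\tau)$ be the
trace of $\prod_jT_{f_j}(\tau)$ on the $k$-element subsets. It is a polynomial in $\tau$ of degree
at most $M$, and we want $Z_k(1)$.

Apply Theorem~\ref{thm:bethe}. If $\sigma\ne0$, then $S(u,v)=ab(1-\sigma u)$. If $\sigma=0$, then
$S$ is symmetric, so it cancels from the Bethe equations and only rescales $\psi$. In both cases we
may use $1-\sigma u$ in place of $S(u,v)$, for all rows at once. With $\tau'=(-1)^{k-1}\tau$, the
equations become
\begin{equation}\label{eq:decoupled}
 u_i^L=Y(1-\sigma u_i)^k,\qquad Y\prod_{i}(1-\sigma u_i)=\tau'.
\end{equation}
The eigenvalue of a row becomes
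\[
 \Lambda=(a^{L-k}+\beta Y)\prod_i\varphi(u_i),\qquad
 \varphi(u)=\frac{ab+(ax-N)u}{a-yu},\qquad
 \beta=(-1)^{k-1}y^{L-k}\Bigl(\sigma-\frac ya\Bigr)^k.
\]
Indeed, if $y=0$ then the second term of $\Lambda$ and $\beta$ both vanish. Otherwise $\sigma=0$ or
$x=0$, and in either case
\[
 \frac{N-by-xyu}{a-yu}=\Bigl(\sigma-\frac ya\Bigr)\frac{\varphi(u)}{1-\sigma u}.
\]

Let $u(t)=t+O(t^2)$ be the power series solving $u=t(1-\sigma u)^{k/L}$, and let
$\zeta=e^{2\pi\mathrm{i}/L}$. For a $k$-element set $J\subseteq\Z/L\Z$ put
\[
 D_J(t)=\prod_{r\in J}\bigl(1-\sigma u(\zeta^rt)\bigr),\qquad
 G_J(t)=\prod_{j=1}^M\Bigl[(a_j^{L-k}+\beta_jt^L)\prod_{r\in J}\varphi_j(u(\zeta^rt))\Bigr].
\]
For small $\tau\ne0$, the equation $t^LD_J(t)=\tau'$ has exactly $L$ solutions in a fixed small
disc, one close to each $L$th root of $\tau'$. Fix such a root $t_0$, and let $t_J$ be the solution
close to it. Then the numbers $u(\zeta^rt_J)$, $r\in J$, solve~\eqref{eq:decoupled} with $Y=t_J^L$.
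The corresponding vector is
\[
 \psi_J(n_1,\dots,n_k)=t_0^{\,n_1+\dots+n_k}
 \Bigl(\det\bigl(\zeta^{rn_i}\bigr)_{r\in J,\,i\in[k]}+O(t_0)\Bigr).
\]
These determinants form the $k$th compound of the Fourier matrix, which is invertible. So the
$\binom Lk$ vectors $\psi_J$ are a common eigenbasis, and $Z_k(\tau)=\sum_JG_J(t_J)$. Average over
the $L$ choices of $t_0$ and apply the residue theorem on the boundary of the disc:
\begin{align*}
 Z_k(\tau)&=\frac1L\sum_J\frac1{2\pi\mathrm{i}}\oint G_J(t)\,
 \frac{(t^LD_J(t))'}{t^LD_J(t)-\tau'}\,dt\\
 &=\sum_{m\ge0}(\tau')^m\,[t^{Lm}]\sum_JG_JD_J^{-m}\Bigl(1+\frac{tD_J'}{LD_J}\Bigr).
\end{align*}
Only the terms with $m\le M$ can be nonzero.

It remains to sum over $J$. Put
\[
 H_m(t)=(1-\sigma u(t))^{-m}\prod_j\varphi_j(u(t)),\qquad
 \theta(t)=\frac{-\sigma t\,u'(t)}{L(1-\sigma u(t))}.
\]
Apart from the factor $\prod_j(a_j^{L-k}+\beta_jt^L)$, the sum over $J$ is the sum of the
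coefficients of $w^k\epsilon^0$ and $w^k\epsilon^1$ in
\[
 \prod_{r\in\Z/L\Z}\Bigl(1+w\,H_m(\zeta^rt)\bigl(1+\epsilon\,\theta(\zeta^rt)\bigr)\Bigr).
\]
We need this product only modulo $t^{LM+1}$ and $\epsilon^2$. The field $K(\zeta)$ has degree
$O(L)$, and all coefficients have polynomial bit length.
\end{proof}

\begin{lemma}\label{lem:case1}
If $P_0P_1P_2=0$, then $\Torus(P)$ is computable in polynomial time.
\end{lemma}

\begin{proof}
If $P_1=0$, apply Lemma~\ref{lem:easy} with $\sigma=0$. Reversing all arrows exchanges the two
weights in each pair, and so exchanges $P_0$ and $P_2$. Hence we may otherwise assume $P_2=0$. If
$P_0\ne0$, apply the lemma with $\sigma=P_1/P_0$.

Finally suppose $P_0=P_2=0$, so that $ab=xy=0$ in every row. Replace $(a,b)$ by
\[
 (a,\,t^2N/a)\ \text{ if }a\ne0,\qquad (t^2N/b,\,b)\ \text{ if }b\neq0,\qquad
 (t,\,tN)\ \text{ if }a=b=0.
\]
Keep $x$, $y$ and $N$ fixed by adjusting $cz$. For $t\neq0$ the lemma applies with
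$\sigma=t^{-2}$, and we interpolate to $t=0$.
\end{proof}

\section{Case 2: All three invariants are nonzero}\label{sec:hard}

Let $P_0P_1P_2\neq0$. Choose $h$ with $h^2=P_2/P_0$, and put $\Delta=P_1/(2hP_0)\neq0$. We enlarge
$K$ to contain $h$; Lemma~\ref{lem:sector} shows that this does not enlarge the set of oracle
queries. Define
\[
 s(u,v)=1-2\Delta u+uv.
\]
For $\alpha\in K$ let $f_\alpha$ be the signature
\[
 (a,x,b,y,c,z)=\bigl(1,\ h,\ \alpha,\ h\alpha,\ h,\ s(\alpha,\alpha)\bigr).
\]
Then $I(f_\alpha)=\alpha\,(1,2\Delta h,h^2)$, so $f_\alpha\in\Y_P$. The parameter $h$ acts as a
weight on each occupied horizontal edge. For $\alpha=(\alpha_1,\dots,\alpha_M)$, write
$Z_k(L;\alpha)$ for $Z_k$ with rows $f_{\alpha_1},\dots,f_{\alpha_M}$.

\begin{lemma}\label{lem:sector}
Computing $Z_k(L;\alpha)$ reduces to $\Torus(P)$. It also reduces to the restricted problem in
part~1 of Theorem~\ref{thm:restricted}.
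\end{lemma}

\begin{proof}
Fix nonzero $a$ and $c$. The formulas
\[
 b=\frac{P_0\,xy}{P_2\,a},\qquad z=\frac1c\Bigl(ax+by-\frac{P_1}{P_2}\,xy\Bigr)
\]
parametrize the members of $\Y_P$ with these values of $a$ and $c$, polynomially in $(x,y)$. So $Z$
is a polynomial in $x_1,y_1,\dots,x_M,y_M$, of degree $O(LM)$. By the second case of
Lemma~\ref{lem:interp}, we can evaluate it everywhere using only small rational perturbations of a
base point. For $\Torus(P)$ take $a=c=1$ and any rational base point. For the restricted problem
take $a$, $c$ and the base point from $f$. Rescaling a row, or changing $c$ and $z$ with $cz$ fixed,
has a known effect on $Z$. Thus we can compute $Z$ for all rows in the family with $a\ne0$.

Now multiply the weights $x,b,z$ of $f_{\alpha_1}$ by $V$. The row stays in the family, and $Z_k$ is
multiplied by $V^k$. Interpolation in $V$ gives every $Z_k$.
\end{proof}

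The rest of this section proves the following lemma, which completes the proof of
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:hard}
For every fixed $\Delta\ne0$ and $h\neq0$, computing $Z_k(L;\alpha)$ for even $L$ is \#P-hard.
\end{lemma}

From now on, ``we can compute'' means in polynomial time with an oracle for $Z_k(L;\alpha)$ at even
$L$. Exponents and set sizes are given in unary, unless stated otherwise.

\subsection{The limit of a wide torus}

For $A\subseteq[M]$ put $\alpha_A=\prod_{j\in A}\alpha_j$ and $\omega_A=h^{|A|}\alpha_A$. One may
think of $A$ as the set of rows whose horizontal edges are occupied far from the $k$ vertical lines.
Define
\begin{equation}\label{eq:E}
 E_A=\prod_{j\in A}\frac1{\alpha_j}\prod_{j\notin A}\Bigl(2\Delta-\frac1{\alpha_j}\Bigr)
 +\sum_{j\notin A}\rho_{A,j},
\end{equation}
where
\begin{equation}\label{eq:rho}
 \rho_{A,j}=\frac{(-1)^{|A|}}{\alpha_j}\cdot
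 \frac{\prod_{i\in A}s(\alpha_j,\alpha_i)\ \prod_{i\notin A}s(\alpha_i,\alpha_j)}
 {\prod_{i\ne j}(\alpha_j-\alpha_i)}.
\end{equation}
The last product in the numerator includes $i=j$. In the next two lemmas $\Delta$ and the $\alpha_j$
are indeterminates.

\begin{lemma}\label{lem:one}
If $h=1$, then $Z_1(L;\alpha)=L\sum_A\alpha_A^LE_A$ for all $L\geq1$.
\end{lemma}

\begin{proof}
Put $\gamma_j=s(\alpha_j,\alpha_j)$. A single line can cross row $j$ without moving, with the
horizontal edges of the row all empty or all occupied. It can also move $d$ steps to the right, where
$1\le d<L$. So the transfer matrices are circulant, and the eigenvalue of row $j$ at an $L$th root
of unity $u$ is
\[
 \alpha_j+\alpha_j^{L-1}+\gamma_j\sum_{d=1}^{L-1}\alpha_j^{d-1}u^d
 =F_j^-(u)+\alpha_j^LF_j^+(u),
\]
where
\[
 F_j^-(u)=\frac{\alpha_j+(1-2\Delta\alpha_j)u}{1-\alpha_ju},\qquad
 F_j^+(u)=\frac{2\Delta-\alpha_j-u}{1-\alpha_ju}.
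\]
Hence $Z_1=\sum_A\alpha_A^L\sum_{u^L=1}F_A(u)$, where
$F_A=\prod_{j\in A}F_j^+\prod_{j\notin A}F_j^-$. Expand in partial fractions:
\[
 F_A(u)=F_A(\infty)+\sum_{j=1}^M\frac{\rho_{A,j}}{1-\alpha_ju}.
\]
Substituting $u=1/\alpha_j$ shows that $\rho_{A,j}$ is given by~\eqref{eq:rho} for $j\notin A$.
Also $F_A(\infty)$ is the first term of~\eqref{eq:E}. At $u=1/\alpha_j$ the numerators of $F_j^-$
and $F_j^+$ are $\gamma_j/\alpha_j$ and $-\gamma_j/\alpha_j$. Thus
$\rho_{A\cup\{j\},j}=-\rho_{A,j}$ for $j\notin A$. Since
$\sum_{u^L=1}(1-\alpha_ju)^{-1}=L/(1-\alpha_j^L)$, the poles at $1/\alpha_j$ for the two sets $A$
and $A\cup\{j\}$ together contribute $L\alpha_A^L\rho_{A,j}$.
\end{proof}

For $k$ lines we need the leading term in $L$, and we need control of the denominators of all other
terms. Ordinary perturbation theory would produce denominators $\alpha_A-\alpha_B$, and these vanish
modulo small primes. We avoid them by diagonalizing a different, commuting, transfer matrix.
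Expansions around a degenerate twist are a standard way to count Bethe states; see~\cite{TV}.
For a further indeterminate $v$ put
\[
 d_A(v)=\prod_{j\in A}(\alpha_j-v)\prod_{j\notin A}s(v,\alpha_j).
\]
Let $\mathcal R$ be the ring $\Z[2\Delta,\alpha_1,\dots,\alpha_M,v]$ with all $\alpha_j$, and all
$d_A(v)-d_B(v)$ for $A\ne B$, inverted.

\begin{lemma}\label{lem:many}
There are elements $e_{A,k,i}\in\mathcal R$, independent of $L$ and $h$, such that
\[
 Z_k(L;\alpha)=\sum_A\omega_A^L\sum_{i=0}^ke_{A,k,i}\binom Li
 \qquad\text{and}\qquad e_{A,k,k}=E_A^k.
\]
\end{lemma}

\begin{proof}
Let $C(v)$ be the transfer matrix of a \emph{column}, indexed by subsets of $[M]$, in which the
vertex in row $j$ has weights
\[
 a=x=s(v,\alpha_j),\qquad b=y=\alpha_j-v,\qquad c=s(v,v),\qquad z=s(\alpha_j,\alpha_j).
\]
The edge from row $M$ to row $1$ has an extra weight $\kappa$ when occupied. The matrix $C(v)$
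preserves $|A|$. At $v=0$ these are the weights $f_{\alpha_j}$ with $h=1$. So if $H$ is the diagonal
matrix with entries $h^{|A|}$, then
\begin{equation}\label{eq:column}
 \sum_k\kappa^kZ_k(L;\alpha)=\tr\bigl(H\,C(0)\bigr)^L.
\end{equation}

We claim that $C(v)$ commutes with $C(0)$. Substitute
\[
 \Delta=\cos\eta,\qquad \alpha_j=\frac{\sin u_j}{\sin(u_j+\eta)},\qquad
 v=\frac{\sin w}{\sin(w+\eta)},
\]
and put $\lambda_j=\sin\eta/(\sin(u_j+\eta)\sin(w+\eta))$. The addition formulas give
\[
 a=\lambda_j\sin(u_j-w+\eta),\qquad b=\lambda_j\sin(u_j-w),\qquad cz=\lambda_j^2\sin^2\eta.
\]
The factor $s(v,v)$ can be shared equally between $c$ and $z$, because these vertices occur equally
often in a column. The factors $s(\alpha_j,\alpha_j)$ can be shared equally by conjugating with a
diagonal matrix that does not depend on $v$. After this, $C(v)$ is a scalar multiple of $t(w)$ in
Theorem~\ref{thm:YB}. The substitution has dense image, so the claim holds as a polynomial identity.

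At $\kappa=0$ the lines in a column can only move to rows of larger index. So $C(v)$ is then
triangular when the sets are ordered by $\sum_{j\in A}j$, and its diagonal entries are $d_A(v)$.
Their differences are units of $\mathcal R$. By Hensel's lemma, applied in each block of fixed $|A|$,
the matrix $C(v)$ has eigenvalues $\mu_A\in\mathcal R[[\kappa]]$ with constant terms $d_A(v)$. Its
spectral projections
\[
 \Pi_A=\prod_{B\neq A}\frac{C(v)-\mu_B}{\mu_A-\mu_B}
\]
have rank one and entries in $\mathcal R[[\kappa]]$, and $H\Pi_A=h^{|A|}\Pi_A$. Since $C(0)$ commutes
with $C(v)$, we have $C(0)=\sum_A\Lambda_A\Pi_A$, where
$\Lambda_A=\tr(C(0)\Pi_A)\in\mathcal R[[\kappa]]$.

At $\kappa=0$ the matrix $\Pi_A$ is triangular, and its only nonzero diagonal entry is a $1$ in
position $A$. So the constant term of $\Lambda_A$ is $d_A(0)=\alpha_A$. Write
$\Lambda_A=\alpha_A(1+U_A)$ with $U_A\in\kappa\mathcal R[[\kappa]]$. Then~\eqref{eq:column} gives
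the stated formula with $e_{A,k,i}=[\kappa^k]U_A^i$. In particular $e_{A,k,k}=e_{A,1,1}^k$. Finally,
compare the case $k=h=1$ with Lemma~\ref{lem:one}. The monomials $\alpha_A$ are distinct and $L$ is
arbitrary, so $e_{A,1,1}=E_A$.
\end{proof}

We now return to the fixed values of $\Delta$ and $h$. Put
\[
 W_{k,r}(\alpha)=\sum_{A\subseteq[M]}\omega_A^rE_A^k,\qquad
 V(\alpha)=\prod_j\alpha_j\prod_{i<j}(\alpha_j-\alpha_i).
\]
By~\eqref{eq:E} and~\eqref{eq:rho}, $V^kW_{k,r}$ is a polynomial in $2\Delta$, $h$ and $\alpha$ with
integer coefficients. Its degree, and the logarithm of the sum of the absolute values of its
coefficients, are polynomial in $M,k,r$.

\begin{lemma}\label{lem:W}
Given $k\geq0$, an even $r\geq2$, and $\alpha(t)\in K[t]^M$, we can compute the polynomial
$(V^kW_{k,r})(\alpha(t))$.
\end{lemma}

\begin{proof}
Let $B(\alpha)=h\,V(\alpha)\prod_{i,j}s(\alpha_i,\alpha_j)$. An integer point with $B\ne0$ can be
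found one coordinate at a time, since each coordinate must avoid only $O(M)$ values. By
Lemma~\ref{lem:interp}, it suffices to compute $W_{k,r}(\alpha)$ for $\alpha\in K^M$ with
$B(\alpha)\neq0$.

Call an odd prime $\ell$ \emph{good} if it is unramified in $K$ and, at every prime $\p$ of $K$ above
$\ell$, the numbers $2\Delta,h,\alpha_j$ are integral and $B(\alpha)$ is a unit. The other primes
divide a nonzero integer of polynomial bit length, which we can compute from denominators and a norm.

Fix a good $\ell$ and a prime $\p$ above it. Let $\mathcal O\subset K(v)$ be the valuation ring of
the Gauss extension of $\p$. In it, a polynomial with integral coefficients is a unit exactly when
it is nonzero modulo $\p$. Suppose $i\in A\setminus A'$. Then $d_A(\alpha_i)=0$, whereas
$d_{A'}(\alpha_i)$ is a product of factors of $B(\alpha)$, up to sign, and so is a unit. Hence
$d_A(v)-d_{A'}(v)$ is a unit of $\mathcal O$. Therefore specialization defines a homomorphism
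$\mathcal R\to\mathcal O$, and all the $e_{A,k,i}$ map into $\mathcal O$.

Let $\pi=\ell^{[K:\Q]!}-1$. This number is even and polynomial in $\ell$, and
$\omega_A^\pi\equiv1\pmod{\p}$ for all $A$. The $k$th difference of $\binom Li$ with step $\pi$ is $0$
for $i<k$, and is $\pi^k$ for $i=k$. So Lemma~\ref{lem:many} gives
\[
 \sum_{j=0}^k(-1)^{k-j}\binom kj Z_k(r+j\pi;\alpha)\equiv\pi^k\,W_{k,r}(\alpha)\pmod{\p}.
\]
This holds for every $\p$ above $\ell$, and $\pi\equiv-1\pmod\ell$. Thus $k+1$ oracle calls give
$W_{k,r}(\alpha)$ modulo $\ell$.

Multiplying $(V^kW_{k,r})(\alpha)$ by a suitable power of a common denominator of
$2\Delta,h,\alpha_j$ gives an algebraic integer whose coordinates in an integral basis have
polynomial bit length. We recover it by Chinese remaindering from polynomially many good primes of
polynomial size.
\end{proof}

\subsection{Two resonant clusters}

Fix integers $0\le\nu\le n$. For $S\subseteq[n]$ put
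\[
 Q_S(\eta)=\prod_{j\in S}(j-\eta).
\]
All sums over $S$ below run over the $\nu$-element subsets of $[n]$. The next lemma is the only place
where $\Delta\neq0$ is used.

\begin{lemma}\label{lem:cluster}
Given an even $k$, an integer $m>2n$, and distinct $\eta_1,\dots,\eta_m\in K$, we can compute
\[
 \Psi_k(\eta)=\sum_S\ \sum_{J\subseteq[m]}
 \biggl(\sum_{i\in J}\frac{Q_S(\eta_i)}{\prod_{i'\ne i}(\eta_i-\eta_{i'})}\biggr)^{k}.
\]
\end{lemma}

\begin{proof}
Let $M=m+n$. For a positive integer $p$ put $p'=2\Delta-1/p$. Then
\[
 s(p,p')=0,\qquad s(p,p)=p\,(p-p'),\qquad s(p',p)=2\Delta\,(p-p').
\]
Choose $p$ so that $p'\neq0$, $p'\neq p$, and the numbers
\[
 \gamma_{\nu_1,\nu_2}=(hp')^{\nu_1}(hp)^{\nu_2},\qquad 0\le\nu_1\le n,\quad0\le\nu_2\le m,
\]
have distinct squares. Since $\Delta\ne0$, the ratio of two of them is a nonconstant rational function
of $p$ of degree $O(M)$. So only polynomially many $p$ fail, and we find a suitable one by search.
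Note that $s(p,p)$ and $s(p',p)$ are nonzero.

We use $m$ \emph{probe} rows with parameters $p+\epsilon\eta_i$, and $n$ \emph{source} rows with
parameters $p'+\epsilon j/p^2$, $j\in[n]$. Lemma~\ref{lem:W} gives $W_{k,r}$ as a Laurent series in
$\epsilon$, to any polynomial order.

Say that $A$ has type $(\nu_1,\nu_2)$ if it contains $\nu_1$ sources and $\nu_2$ probes. We first
separate the types. The coefficient of $\epsilon^e$ in $\omega_A^r$ is $\gamma_{\nu_1,\nu_2}^r$ times a
polynomial in $r$ of degree at most $e$. Each $E_A^k$ has a pole of order at most $kM$. Hence, for
$e\le0$,
\[
 [\epsilon^e]\,W_{k,r}=\sum_{\nu_1,\nu_2}\gamma_{\nu_1,\nu_2}^{\,r}\,R_{\nu_1,\nu_2}(r),
\]
where each $R_{\nu_1,\nu_2}$ is a polynomial of degree at most $kM$, and $R_{\nu_1,\nu_2}(0)$ is the sum
of $[\epsilon^e]E_A^k$ over the sets of that type. Taking $r=2,4,6,\dots$ gives a nonsingular confluent
Vandermonde system of polynomial size for the coefficients of these polynomials. So we can compute
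\begin{equation}\label{eq:typed}
 [\epsilon^e]\sum_{A\text{ with }\nu\text{ sources}}E_A^k,\qquad e\le0.
\end{equation}

Let $S$ be the set of sources in $A$, with $|S|=\nu$, and let $J$ be the set of probes not in $A$. For
a probe $i$ and a source $j$,
\[
 s\bigl(p+\epsilon\eta_i,\ p'+\epsilon j/p^2\bigr)=\frac{\epsilon\,(j-\eta_i)}{p}+O(\epsilon^2).
\]
Hence for $i\in J$ formula~\eqref{eq:rho} gives
\[
 \rho_{A,i}=(-1)^{|A|}\,C\,\epsilon^{\nu-m+1}
 \biggl(\frac{Q_S(\eta_i)}{\prod_{i'\ne i}(\eta_i-\eta_{i'})}+O(\epsilon)\biggr),
 \qquad C=\frac{s(p,p)^m\,s(p',p)^{n-\nu}}{p^{\nu+1}(p-p')^n}\neq0.
\]
The terms $\rho_{A,j}$ for sources are $O(\epsilon^{1-n})$, and the first term of~\eqref{eq:E} is
$O(1)$. Both are of higher order than $\epsilon^{\nu-m+1}$, because $m>2n$. As $k$ is even, the value
of~\eqref{eq:typed} at $e=k(\nu-m+1)$ is $C^k\Psi_k(\eta)$.
\end{proof}

Next we give each probe an arbitrary strength and an arbitrary multiplicity. Define
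\[
 \Gamma_k(\eta,w,g)=k!\,[\lambda^k]\sum_S\ \prod_{i=1}^\mu
 \cosh\bigl(\lambda w_iQ_S(\eta_i)\bigr)^{2g_i}.
\]

\begin{lemma}\label{lem:cosh}
Given $k$, and integers $\eta_i,w_i,g_i$ in binary, we can compute $\Gamma_k(\eta,w,g)$. The $g_i$ may
be negative.
\end{lemma}

\begin{proof}
We may assume that $k$ is even, since $\Gamma_k=0$ otherwise. Suppose first that all $g_i=1$, the
$\eta_i$ are distinct, the $w_i$ are nonzero, and $\mu>n$. Consider $\Psi_k$ at the $2\mu$ points
\[
 \eta_i\quad\text{and}\quad\eta_i+\frac{\delta}{2w_i\prod_{i'\ne i}(\eta_i-\eta_{i'})^2},
 \qquad i\in[\mu].
\]
After multiplication by the $k$th power of a Vandermonde determinant, $\Psi_k$ is a polynomial. So
Lemmas~\ref{lem:interp} and~\ref{lem:cluster} give its Laurent expansion in $\delta$. The two points of
the $i$th pair contribute $\mp2w_iQ_S(\eta_i)/\delta+O(1)$ to the inner sum. Each may or may not belong
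to $J$, and $(1+e^{2t})(1+e^{-2t})=4\cosh^2t$. Therefore the coefficient of $\delta^{-k}$ is
$4^\mu\,\Gamma_k(\eta,w,\mathbf 1)$.

This is a polynomial in $(\eta,w)$, so by Lemma~\ref{lem:interp} we can evaluate it everywhere. Adding
factors with $w_i=0$ removes the assumption $\mu>n$. Repeating factors gives $\Gamma_k$ for nonnegative
$g_i$ in unary.

Now let the $g_i$ be arbitrary. Write $\cosh^2(\lambda w_iQ_S(\eta_i))=1+U_i(\lambda)$. Here $U_i$ is an
exponential generating function with integer coefficients and no constant term. Expanding the powers
$(1+U_i)^{g_i}$ shows that $\Gamma_k$ is an integer combination of products of binomial coefficients
$\binom{g_i}{e_i}$ with $\sum_ie_i\le k$. It has polynomial bit length. For a prime $\ell>k$, its residue
modulo $\ell$ depends only on the residues of the $g_i$, so we may replace each $g_i$ by a number in
$[0,\ell)$. Chinese remaindering finishes the proof.
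\end{proof}

\begin{lemma}\label{lem:moments}
Suppose we are given $R$, a finite set $\mathcal X\subset\Z$, and rationals $c_{r,\eta}$. Put
\[
 F(S)=\sum_{r=1}^R\sum_{\eta\in\mathcal X}c_{r,\eta}\,Q_S(\eta)^{2r}.
\]
Then for any given $e\geq1$ we can compute $\sum_SF(S)^e$.
\end{lemma}

\begin{proof}
Write $\log\cosh^2t=\sum_{r\ge1}\beta_rt^{2r}$. Every $\beta_r$ is nonzero, since every odd Taylor
coefficient of $\tanh t$ is nonzero. Let $D=Re$, and set $c_{r,\eta}=0$ for $R<r\le D$. For each
$\eta\in\mathcal X$, solve the Vandermonde system
\[
 \beta_r\sum_{w=1}^Dg_{\eta,w}\,w^{2r}=c_{r,\eta},\qquad r\in[D],
\]
for rationals $g_{\eta,w}$. Then, modulo $\lambda^{2D+1}$,
\[
 \prod_{\eta,w}\cosh\bigl(\lambda wQ_S(\eta)\bigr)^{2t\,g_{\eta,w}}
 =\exp\Bigl(t\sum_{r=1}^R\lambda^{2r}\sum_\eta c_{r,\eta}Q_S(\eta)^{2r}\Bigr).
\]
Sum over $S$, and add the coefficients of $\lambda^0,\dots,\lambda^{2D}$. The result is a polynomial in
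$t$ of degree at most $D$. Lemma~\ref{lem:cosh} evaluates it whenever $t$ is a multiple of the common
denominator of the $g_{\eta,w}$, so we can interpolate it. The coefficient of $t^e$ on the right side has
degree at most $2Re=2D$ in $\lambda$, and so is not affected by the truncation. Hence the coefficient of
$t^e$ in our polynomial is $\sum_SF(S)^e/e!$.
\end{proof}

\subsection{Quadratic forms}

It remains to show that $F$ can be any quadratic form in the indicator vector of $S$. For $j\in[n]$ put
$\ell_j(u)=\log(1-ju)$. The following zero estimate is of the kind used for Pad\'e approximation of
logarithms, as in Mahler~\cite{Mahler}.

\begin{lemma}\label{lem:logs}
The series $\ell_i\ell_j$, $1\le i\le j\le n$, are linearly independent modulo $u^{n^2+n+1}$.
\end{lemma}

\begin{proof}
Let $\phi=\sum_{i,j}\theta_{ij}\ell_i\ell_j$, where $\theta$ is a nonzero symmetric matrix. Put
$\Pi(u)=\prod_j(1-ju)$. Then
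\[
 \Pi\phi'=\sum_jR_j\ell_j,\qquad R_j=2\,\Pi\sum_i\theta_{ij}\ell_i'.
\]
Each $R_j$ is a polynomial of degree less than $n$. Some $R_j$ is nonzero, since the $\ell_i'$ have
distinct poles. By Leibniz's rule, the $n$th derivative of $R_j\ell_j$ is $N_j/(1-ju)^n$, where $N_j$ is a
polynomial of degree less than $n$. If $R_j\neq0$ then $N_j\ne0$, as otherwise $\ell_j$ would be rational.

These proper fractions have distinct poles, so their sum is nonzero. Its numerator over $\Pi^n$ has degree
less than $n^2$, and hence it vanishes at $0$ to order less than $n^2$. So $\Pi\phi'$ vanishes to order less
than $n^2+n$, and $\phi$ vanishes to order at most $n^2+n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Counting the independent sets of a graph is \#P-hard~\cite{PB}. Let $(G_{ij})$ be the adjacency matrix of a
graph on $[n]$. We count its independent sets of each size $\nu$.

Put $R=n^2+n+1$, $\mathcal X=\{0,1,\dots,2Rn\}$ and $\ell_S=\sum_{j\in S}\ell_j$. Let $\mathcal V$ be the
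rational span of the functions $S\mapsto Q_S(\eta)^{2r}$ on $\nu$-element sets, for $r\in[R]$ and
$\eta\in\mathcal X$. For $r\in[R]$ and $0\le d<R$, the quantity
\[
 [u^d]\prod_{j\in S}(1-ju)^{2r}=\sum_{i=0}^d\frac{(2r)^i}{i!}\,[u^d]\,\ell_S^{\,i}
\]
is the coefficient of $\eta^{2r\nu-d}$ in $Q_S(\eta)^{2r}$, or zero if $d>2r\nu$. By interpolation in $\eta$,
it lies in $\mathcal V$. The right side is a polynomial in $r$ of degree less than $R$. By interpolation in
$r$, the function $S\mapsto[u^d]\,\ell_S^2$ also lies in $\mathcal V$.

By Lemma~\ref{lem:logs}, linear algebra gives rationals $t_d$ such that
$\sum_{d<R}t_d\,[u^d]\,\ell_i\ell_j=G_{ij}$ for all $i,j$. Thus
\[
 F(S)=\sum_{i,j\in S}G_{ij}=\sum_{d<R}t_d\,[u^d]\,\ell_S^2
\]
lies in $\mathcal V$, and we can find its coefficients $c_{r,\eta}$ in polynomial time.

Lemma~\ref{lem:moments} now gives $\sum_SF(S)^e$ for $1\le e\le n^2$. The zeroth moment is $\binom n\nu$.
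Since $F$ takes values in $\{0,1,\dots,n^2\}$, one more Vandermonde system gives the number of $S$ with
$F(S)=0$. These are the independent sets of size $\nu$.
\end{proof}

\section{Restricted weights}\label{sec:restricted}

\begin{proof}[Proof of Theorem~\ref{thm:restricted}]
Part~1 follows from Lemmas~\ref{lem:sector} and~\ref{lem:hard}.

For part~2 take $h=1$, so that every $f_\alpha$ has zero field. The statement about $Z_k$ is then
Lemma~\ref{lem:hard}. For the statement about $Z$, it suffices to recover each $Z_k(L;\alpha)$, for even
$L$, from full partition functions with rows $f_\alpha$. By Lemma~\ref{lem:interp}, the oracle needs only
rational values of the $\alpha_j$, so we may enlarge $K$ freely. Let $T_\alpha=T_{f_\alpha}(1)$, and let
$X=\prod_jT_{\alpha_j}$.

\begin{enumerate}
\item Suppose $\Delta=(q+q^{-1})/2$ and $q$ is not a root of unity. Then $s(q,q)=0$, so no line turns in a
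row $f_q$. Hence $T_q$ acts on $k$-element subsets as the scalar $q^k+q^{L-k}$. These scalars are distinct for
$0\le k\le L/2$, because
\[
 (q^k+q^{L-k})-(q^{k'}+q^{L-k'})=(q^k-q^{k'})(1-q^{L-k-k'}).
\]
Reversing all arrows shows that $Z_k=Z_{L-k}$. So the values $\tr(XT_q^e)$, $0\le e\le L/2$, determine all
$Z_k$.

\item Suppose $\Delta=1$. Then $s(\alpha,\alpha)=(1-\alpha)^2$, and we may take $c=z=1-\alpha$. Put
$\alpha=1-\epsilon$. The vertex in column $i$, viewed as an operator on the horizontal space $0$ and the
vertical space $i$, is
\[
 \Bigl(1-\frac\epsilon2\Bigr)+\frac\epsilon2\,\vec\sigma_0\cdot\vec\sigma_i,
\]
where $\vec\sigma$ is the vector of Pauli matrices. Taking the trace over the space $0$ shows that $T_\alpha$
commutes with the diagonal action of $\mathrm{SU}(2)$, and that
\[
 T_{1-\epsilon}=2\Bigl(1-\frac\epsilon2\Bigr)^L+\epsilon^2\,\Omega+O(\epsilon^3),\qquad
 \Omega=\frac12\sum_{i<j}\vec\sigma_i\cdot\vec\sigma_j.
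\]
By the binomial theorem and interpolation in $\epsilon$, we can compute
\[
 \tr(X\Omega^e)=[\epsilon^{2e}]\,\tr\Bigl(X\bigl(T_{1-\epsilon}-2(1-\epsilon/2)^L\bigr)^e\Bigr).
\]
On the isotypic component of total spin $j\in\{0,\dots,L/2\}$, the operator $\Omega$ is the scalar
$j(j+1)-3L/4$. These scalars are distinct, so we obtain the trace $t_j$ of $X$ on each component. Since $X$
commutes with $\mathrm{SU}(2)$,
\[
 Z_k=\sum_{j\ge|L/2-k|}\frac{t_j}{2j+1}.
\]

\item Suppose $\Delta=-1$. We reduce from the previous case, where $L$ is even. For $\Delta=1$ we have
$T_1=2\cdot\mathrm{Id}$, so by adding a row we may assume that $M$ is even. Multiply the weight of each occupied
edge by $-1$. A configuration has $kM$ occupied vertical edges, and its number of occupied horizontal edges is a
multiple of $L$. So $Z$ does not change. If each edge is charged to the vertex above it or to its right, the
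effect is to negate $b,y,c,z$. This turns $f_\alpha$ for $\Delta=1$ into $f_{-\alpha}$ for $\Delta=-1$, up to the
irrelevant common sign of $c$ and $z$. \qedhere
\end{enumerate}
\end{proof}

\end{document}
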